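\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Polynomial-time Finiteness Testing of Matrix Monoids\\ with Deterministic or Zero-Divisor-Free Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of deciding whether finitely many rational matrices generate a finite monoid. Polynomial-time algorithms are known for invertible matrices and for non-negative integer matrices. When singular matrices and cancellations occur together, the best known upper bound is polynomial space.

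We give deterministic polynomial-time algorithms for two classes that allow both. The first consists of block triangular matrices whose diagonal blocks are transition matrices of deterministic weighted automata. The number and size of the blocks, and the entries above them, are unrestricted. The second consists of integer matrices whose irreducible constituents have no zero divisors, hereditarily for subsets of the generators. The two classes can be combined.

We also decide in polynomial time whether an affine automaton with a finite linear part has finitely many reachable configurations, or finitely many outputs. This covers boundedness of integer vector addition systems with transfers or copies, for which reachability is PSPACE-complete. It also decides whether two copyless streaming string transducers have outputs of boundedly different lengths.

The algorithms compute the mean squared norm of a long product, taken over polynomially many suitable languages. We do not settle the finiteness problem for arbitrary matrices.
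\end{abstract}

\section{Introduction}

Let $\rho(a)$, for $a$ in a finite alphabet $\Sigma$, be $n\times n$ rational matrices. For a word $w=a_1\cdots a_t$ put $\rho(w)=\rho(a_1)\cdots\rho(a_t)$. The \emph{finiteness problem} asks whether the monoid $\rho(\Sigma^*)$ is finite. Mandel and Simon~\cite{MS77} and Jacob~\cite{Jac77} showed that it is decidable. Its complexity is still unknown. Bumpus, Haase, Kiefer, Stoienescu and Tanner~\cite{BHKST20} placed it in $\mathsf{coNEXP}^{\mathsf{NP}}$, and this was recently improved to $\mathsf{PSPACE}$~\cite{AEM26}.

Two cases have long been known to be solvable in polynomial time. For invertible matrices, Babai, Beals and Rockmore~\cite{BBR93} use a quadratic form preserved by the group. For non-negative integer matrices, Weber and Seidl~\cite{WS91} look for a small pattern of paths in the underlying automaton. The first method needs inverses, and the second needs that paths never cancel.

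A simple example has neither property. Take integer registers, and let every letter move the content of each register into some register, or discard it, and then add constants of either sign. The linear parts of these updates generate a finite monoid. Whether the registers stay bounded depends on cancellations between constants that were added long ago and have since been merged. The direct way to decide this is to track which registers will eventually be merged, and there are exponentially many possibilities.

In this paper we decide such questions in polynomial time, and extend the method to any number of layers of registers. Section~\ref{sec:model} defines the classes that we handle, and Section~\ref{sec:results} states the results. Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:overview} outlines the proofs.

\subsection{The model}\label{sec:model}

Matrices act on row vectors. Our first class is defined by the pattern of non-zero entries.

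\begin{definition}[Deterministic families]\label{def:det}
A family $(\delta(a))_{a\in\Sigma}$ of square matrices is \textbf{row-deterministic}, with respect to a given partition of the coordinates, if every block row of every $\delta(a)$ either is zero, or has exactly one non-zero block and that block is invertible. The family is \textbf{column-deterministic} if the transposed family is row-deterministic.
\end{definition}

For the partition into singletons, this says that every row has at most one non-zero entry. These are the transition matrices of deterministic weighted automata. For the partition with one part, it says that every matrix is zero or invertible.

Our second class is defined by the composition factors, that is, by the irreducible diagonal blocks of a block triangular form over $\Q$.

\begin{definition}[Zero-divisor-free families]\label{def:zdf}
A family $(\rho(a))_{a\in\Sigma}$ of $n\times n$ matrices is \textbf{zero-divisor-free} if the following holds for every $\Gamma\subseteq\Sigma$ and every composition factor $W$ of $\Q^n$ under the letters of $\Gamma$. If no letter of $\Gamma$ acts as zero on $W$, then no word over $\Gamma$ does.
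\end{definition}

Invertible families have this property. So do families that are simultaneously triangularizable over $\overline{\Q}$, as these act on each composition factor through a field. The matrices need not be invertible on the composition factors. For instance, the four rank-one matrices $p^{T}a$ with $p\in\{(1,0),(0,1)\}$ and $a\in\{(1,1),(1,-1)\}$ form an irreducible zero-divisor-free family.

Finally, we define the model behind the example above.

\begin{definition}[Affine automata]
An \textbf{affine automaton} is a finite directed graph whose edges $e$ are labeled by affine maps $v\mapsto vM_e+c_e$ of $\Q^d$. It has an initial configuration $(p_0,v_0)$, and each vertex has an affine output function $\Q^d\to\Q$. Traversing an edge applies its label to the current vector. The automaton has \textbf{finite linear part} if the products of the $M_e$ along paths form a finite set.
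\end{definition}

\subsection{Our results}\label{sec:results}

All algorithms are deterministic, and numbers are written in binary. Our main result is the following.

\begin{theorem*}[Theorem~\ref{thm:main}, Finiteness for block triangular monoids]
Finiteness is decidable in polynomial time for block upper triangular rational matrices whose diagonal consists, from top to bottom, of any number of row-deterministic families, at most one zero-divisor-free integer family, and any number of column-deterministic families.
\end{theorem*}

The block structure is part of the input, and the property of the middle family is a promise. One case needs no such extra information. Form the directed graph of non-zero entries of the generators, and suppose that every row of every generator has at most one non-zero entry inside its own strongly connected component. Then the components give the block structure, and finiteness is decidable in polynomial time.

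The main step adds one deterministic family to a monoid about which nothing is assumed except that it is finite (Theorem~\ref{thm:graph}). Applying this step once gives our second result.

\begin{theorem*}[Theorem~\ref{thm:affine}, Boundedness of affine automata]
Given an affine automaton with finite linear part, one can decide in polynomial time whether it has finitely many reachable configurations, and whether it has finitely many outputs.
\end{theorem*}

These results fall short of the general question. We neither give a polynomial-time algorithm for arbitrary matrices nor prove that none exists. Section~\ref{sec:discussion} describes the simplest case that remains.

\subsection{Related work}\label{sec:related}

\paragraph{Finite matrix monoids:} McNaughton and Zalcstein~\cite{MZ75} proved that an infinite finitely generated matrix monoid contains an element of infinite order. The general algorithms~\cite{MS77,Jac77,BHKST20,AEM26} rely on bounds for the size of a finite monoid, or for the length of the words needed to reach its elements. We use~\cite{MZ75} only in the analysis, and need no bound on the length of a witness. To our knowledge, no bound better than polynomial space was known for the class in Theorem~\ref{thm:main}.

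\paragraph{Weighted automata:} Finiteness is closely related to deciding whether a weighted automaton over $\Q$ has a deterministic or an unambiguous equivalent. Bell and Smertnig~\cite{BS23} proved these problems decidable. Polynomial-space algorithms were given by Jecker, Mazowiecki and Purser~\cite{JMP24} for polynomially ambiguous automata, and very recently in general~\cite{Det26}.

\paragraph{Affine vector addition systems:} Blondin, Haase, Mazowiecki and Raskin~\cite{BHMR21} studied affine integer vector addition systems whose matrices generate a finite monoid. They showed that reachability is $\mathsf{PSPACE}$-complete both for systems with transfers and for systems with copies. Theorem~\ref{thm:affine} shows that boundedness of these systems is in $\mathsf{P}$.

\paragraph{Averages and minimal rank:} Computing sums of squared norms through Kronecker squares is standard in the study of the joint spectral radius~\cite{BN05}. Weighting a word by the squared norm of a matrix product goes back to Kusuoka~\cite{Kus89}. Arguments with elements of minimal rank are classical in the representation theory of monoids~\cite{Ste16}, and Kiefer and Mascle~\cite{KM21} use both averages and minimal rank for non-negative matrices. What we add is a polynomial-size list of weights, one of which must expose an infinite monoid.

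\subsection{Proof overview}\label{sec:overview}

Suppose that the generators have two diagonal blocks, each generating a finite monoid, and that the whole monoid is infinite. Then there is a word $u$ such that $N=\rho(u^3)-\rho(u^2)$ is non-zero and lies in the off-diagonal block. Replacing a factor $u^2$ of a long word by $u^3$ changes the product by $\rho(x)N\rho(y)$, where $x$ and $y$ are the surrounding words. Changes at different places simply add up.

A random word of length $t$ has $\Omega(t)$ places at which such a replacement can be made. The constant may be tiny, but this does not matter, as we only ask about asymptotic growth. If all of these changes are non-zero, then the mean of $\norm{\rho(w)}^2$ is $\Omega(t)$. The generating function of this mean is rational, so its growth can be determined in polynomial time without finding $u$.

The difficulty is that a random context usually destroys the change, because the matrices are singular. We must therefore average over a smaller language, and choose it without knowing $u$.

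If the upper block is deterministic, we average only over paths of the automaton. Then the prefix $x$ cannot destroy the change. To deal with the suffix, take a non-zero row $\nu$ of $N$ and a simple quotient $W$ of the module that $\nu$ generates. We follow $u$ by a word that keeps $\nu$ alive and has minimal rank on $W$. After such a word, a suffix either annihilates the whole image in $W$ or is injective on it. So the change survives in every word that is non-zero on $W$, and we average over those words. Although $\nu$ is unknown, $W$ is one of polynomially many composition factors.

For zero-divisor-free families, the same argument applies on both sides once we have deleted the letters that vanish on the two relevant factors. Deleting letters may split these factors, and then we repeat. A dimension count shows that only polynomially many alphabets arise.

\section{Notation}\label{sec:notation}

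We write $\norm{M}$ for the Frobenius norm. A \emph{representation} is a monoid morphism $\rho:\Sigma^*\to\Q^{n\times n}$. It makes $\Q^n$ a \emph{module}, whose submodules are the invariant subspaces. We write $vw$ for the action of a word $w$ on a vector $v$, also in subquotients. A module is \emph{finite} if the words induce only finitely many linear maps on it. It is \emph{simple} if it is non-zero and has no submodules other than $0$ and itself. It is \emph{immortal} if no word acts on it as zero.

We always add to the alphabet an \emph{idle letter} $\iota$, which acts as the identity. This changes neither the monoid nor the submodules, and it lets us pad words to any greater length.

We use three published results.

\begin{fact}[\cite{MZ75}]\label{fact:mz}
A finitely generated monoid of matrices over a field is finite if each of its elements has only finitely many distinct powers.
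\end{fact}

\begin{fact}[\cite{BBR93}]\label{fact:bbr}
One can decide in deterministic polynomial time whether given invertible rational matrices generate a finite group.
\end{fact}

\begin{fact}[\cite{FR85}]\label{fact:fr}
Given a finite-dimensional $\Q$-algebra $\cA$, one can compute in deterministic polynomial time its radical, and the decomposition of $\cA/\operatorname{rad}\cA$ into simple algebras.
\end{fact}

We apply Fact~\ref{fact:fr} to the algebra $\cA$ spanned by $\rho(\Sigma^*)$. A basis of $\cA$ is found in polynomial time by extending words one letter at a time. We call the projections $\lambda$ of $\cA$ onto the simple factors of $\cA/\operatorname{rad}\cA$ the \emph{components} of $\rho$. Through the regular representation of its image, we view each component as a representation, and write $\lambda(w)$ for $\lambda(\rho(w))$. Every composition factor $W$ of $\Q^n$ belongs to exactly one component $\lambda$, namely the one whose kernel is the annihilator of $W$. In particular, $w$ acts as zero on $W$ iff $\lambda(w)=0$.

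\begin{lemma}\label{lem:simple}
Let $W$ be a simple module, and let $r$ be the least non-zero rank of a word on $W$.
\begin{enumerate}
\item For every non-zero $v\in W$ and every non-zero linear map $G$ defined on $W$, there is a word $s$ of length $\dim W$ with $(vs)G\ne0$.
\item Let $z$ have rank $r$ on $W$. If $zy$ is non-zero on $W$, then $y$ is injective on $Wz$. If $xz$ is non-zero on $W$, then $Wxz=Wz$.
\end{enumerate}
\end{lemma}
\begin{proof}
The span of $\{vs:|s|\le j\}$ grows strictly with $j$ until it is a submodule, and so until it is $W$. Padding with $\iota$ gives the first claim. For the second, $zy$ and $xz$ have rank at most $r$, and hence exactly $r$ when they are non-zero.
\end{proof}

\section{Testing Finiteness by Averages}\label{sec:avg}

In this section we give the test that all of our algorithms run, and a sufficient condition for it to reject.

\subsection{The test}

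\begin{lemma}[Computing the average]\label{lem:test}
Let $\rho$ and $\lambda$ be representations of positive dimension, and put
\[
A_t=\sum_{|w|=t}\norm{\lambda(w)}^2,\qquad B_t=\sum_{|w|=t}\norm{\lambda(w)}^2\,\norm{\rho(w)}^2 .
\]
There is a polynomial-time algorithm $\mathrm{Test}(\rho,\lambda)$ that accepts if $B_t/A_t$ is bounded and rejects if $B_t/A_t\to\infty$. In particular, it accepts whenever $\rho(\Sigma^*)$ is finite.
\end{lemma}
\begin{proof}
With $\varepsilon=\sum_i e_i\otimes e_i$, we have $\norm{M}^2=\varepsilon(M\otimes M)\varepsilon^{T}$. Hence $A_t=\varepsilon K^t\varepsilon^T$ for $K=\sum_a\lambda(a)\otimes\lambda(a)$. The same holds for $B_t$, with $\lambda\otimes\rho$ in place of $\lambda$. Thus $G_A(x)=\sum_t A_tx^t$ and $G_B(x)=\sum_t B_tx^t$ are rational functions, and they can be computed in polynomial time.

The word $\iota^t$ shows that $A_t\ge1$, so the radius of convergence $R$ of $G_A$ lies in $(0,1]$. Since the coefficients are non-negative, Pringsheim's theorem shows that $R$ is the least positive pole of $G_A$. The algorithm accepts iff $G_B/G_A$ has no pole in $(0,R]$. This is decided in polynomial time by reducing the fractions and comparing real roots of their denominators.

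If $B_t\le CA_t$ for all $t$, then $0\le G_B/G_A\le C$ on $(0,R)$, and the algorithm accepts. Suppose that $B_t/A_t\to\infty$. If $G_B$ has radius of convergence $R'<R$, then $R'$ is a pole of $G_B$, while $G_A(R')$ is finite and positive. So the algorithm rejects. Otherwise both series converge on $(0,R)$. As $G_A(x)\to\infty$ when $x\to R$, finitely many terms are negligible in that limit, and so $G_B(x)/G_A(x)\to\infty$. Again the algorithm rejects.
\end{proof}

\subsection{Swapping factors}

The next lemma extracts from an infinite monoid two words that differ only off the diagonal.

\begin{lemma}[Drift]\label{lem:drift}
Let $X$ be an infinite module with representation $\tau$. Let $A\subseteq B$ be submodules such that $B$ and $X/A$ are finite. Then there is a word $u$ that is idempotent on $B$, such that $N=\tau(u^3)-\tau(u^2)$ satisfies
\[
N\ne0,\qquad BN=0,\qquad XN\subseteq A,\qquad \tau(u)N=N\tau(u)=N .
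\]
Moreover, $\tau(u)$ has infinitely many distinct powers.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:mz}, some word has infinitely many distinct powers on $X$. Let $u$ be a positive power of it that is idempotent on both $B$ and $X/A$. Then $g=\tau(u)$ still has infinitely many distinct powers, so $N=g^3-g^2\ne0$.

The map $\Theta=g^2-g$ vanishes on $B$ and has its image in $A\subseteq B$. Hence $\Theta^2=0$. As $N=g\Theta=\Theta g$, we get $BN=0$, $XN\subseteq A$ and $gN-N=Ng-N=\Theta^2=0$.
\end{proof}

We now show that such a difference makes the average grow, provided that it survives in every allowed context.

\begin{lemma}[Swapping]\label{lem:swap}
Let $\tau$ be a representation, and let $\cL$ be a language that is closed under taking factors and contains $\iota^*$. Let $\sigma_0,\sigma_1$ be words of the same length $\ell\ge1$, and put $\Delta=\tau(\sigma_1)-\tau(\sigma_0)$. Suppose that for some $g\ge0$ and $c>0$:
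\begin{enumerate}
\item $x\sigma_0y\in\cL$ iff $x\sigma_1y\in\cL$, for all words $x,y$;
\item for all $x,y\in\cL$ there are words $s,s'$ of length $g$ with $xs\sigma_0s'y\in\cL$;
\item $\Delta\tau(w)\Delta=0$ for all words $w$;
\item $\norm{\tau(x)\Delta\tau(y)}\ge c$ whenever $x\sigma_0y\in\cL$.
\end{enumerate}
Then the mean of $\norm{\tau(w)}^2$ over the words $w\in\cL$ of length $t$ is $\Omega(t)$.
\end{lemma}
\begin{proof}
By (2) and (4) we have $\Delta\neq0$, so $\sigma_0\ne\sigma_1$. Let $\cL_t$ be the set of words of length $t$ in $\cL$. Divide the positions into $\lfloor t/\ell\rfloor$ consecutive \emph{slots} of length $\ell$ and a remainder. Let $k(w)$ be the number of slots of $w$ that contain $\sigma_0$ or $\sigma_1$.

\emph{The mean is at least $c^2/4$ times the mean of $k$.} Call two words equivalent if they differ only by exchanging $\sigma_0$ and $\sigma_1$ in some slots. By (1), $\cL_t$ is a union of classes. Consider a class of $2^k$ words, and let $w_0$ be its member with $\sigma_0$ in all $k$ slots. Write $w_0=x_j\sigma_0y_j$ around the $j$-th of these slots, and put $\Delta_j=\tau(x_j)\Delta\tau(y_j)$. By (3), the members of the class have the matrices $\tau(w_0)+\sum_j b_j\Delta_j$ for $b\in\{0,1\}^k$. By (4), their mean squared norm is
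\[
\Bigl\lVert\tau(w_0)+\frac12\sum_j\Delta_j\Bigr\rVert^2+\frac14\sum_j\norm{\Delta_j}^2\ \ge\ \frac{c^2k}{4}.
\]

\emph{The mean of $k$ is $\Omega(t)$.} Fix a slot with $i+g$ positions before it and $i'+g$ positions after it, where $i,i'\ge0$. By (2), at least $|\cL_i|\,|\cL_{i'}|$ words of $\cL_t$ have $\sigma_0$ in this slot. As $\cL$ is closed under factors, $|\cL_t|\le|\cL_i|\,|\cL_{i'}|\,|\Sigma|^{\ell+2g}$. So the slot contains $\sigma_0$ with probability at least $|\Sigma|^{-\ell-2g}$. This holds for all but $O(1)$ of the slots.
\end{proof}

\section{Deterministic Blocks}\label{sec:det}

It is convenient to make the deterministic automaton explicit.

\begin{definition}
A \textbf{labeled graph} is a finite directed multigraph with integers $m_p\ge1$ and $d_p\ge0$ at each vertex $p$. Each edge $e$ from $p$ to $q$ has a rational label
\[
R_e=\begin{pmatrix}D_e&C_e\\0&M_e\end{pmatrix},
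\]
where $D_e$ is an invertible $m_p\times m_q$ matrix and $M_e$ is a $d_p\times d_q$ matrix. For a path $\pi$, we write $R_\pi$ for the product of its labels, and $D_\pi,C_\pi,M_\pi$ for the blocks of $R_\pi$.
\end{definition}

Paths may repeat vertices and edges. The upper blocks by themselves are handled by the algorithm for groups.

\begin{lemma}\label{lem:groupoid}
One can decide in polynomial time whether the set of all $D_\pi$ is finite.
\end{lemma}
\begin{proof}
A path consists of boundedly many paths inside strongly connected components, joined by single edges. So we may assume that the graph is strongly connected. Fix a root. Let $T_p$ and $T'_p$ be the $D$-matrices of shortest paths from the root to $p$ and from $p$ to the root. For an edge $e$ from $p$ to $q$, put $h_e=T_pD_eT_q^{-1}$.

If the $h_e$ generate a finite group $H$, then every $D_\pi$ lies in one of the finite sets $T_p^{-1}HT_q$. Conversely, suppose that there are finitely many $D_\pi$. Those of the closed paths at the root form a finite monoid of invertible matrices, and hence a group. This group contains every $h_e=(T_pD_eT'_q)(T_qT'_q)^{-1}$. Now apply Fact~\ref{fact:bbr}.
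\end{proof}

\begin{construction}\label{con:paths}
Given a labeled graph, let $Y=\bigoplus_pY_p$ and $Z=\bigoplus_pZ_p$, where $Y_p=\Q^{m_p}$ and $Z_p=\Q^{d_p}$. Let $\Sigma$ consist of the edges and $\iota$. An edge $e$ from $p$ to $q$ acts on $X=Y\oplus Z$ by mapping $Y_p\oplus Z_p$ to $Y_q\oplus Z_q$ through $R_e$, and the other summands to zero. Let $\rho$ be the resulting representation, and let $\mu$ be its restriction to the submodule $Z$.

The algorithm answers ``finite'' iff the set of all $D_\pi$ is finite and $\mathrm{Test}(\rho,\lambda)$ accepts for every component $\lambda$ of $\mu$.
\end{construction}

A word acts as zero on $X$ unless it is in $\iota^*$ or its non-idle letters form a path. So $X$ is finite iff the set of all $R_\pi$ is finite.

\begin{theorem}[Extension by a deterministic block]\label{thm:graph}
Given a labeled graph for which the set of all $M_\pi$ is finite, one can decide in polynomial time whether the set of all $R_\pi$ is finite.
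\end{theorem}
\begin{proof}
Construction~\ref{con:paths} runs in polynomial time, by Lemma~\ref{lem:groupoid}, Fact~\ref{fact:fr} and Lemma~\ref{lem:test}. It is correct if $X$ is finite, and if there are infinitely many $D_\pi$. So assume that $X$ is infinite, while $Z$ and $X/Z$ are finite. We show that some test rejects.

\emph{The language.} Apply Lemma~\ref{lem:drift} with $A=B=Z$ to obtain $u$ and $N$. As $N\ne0$, the word $u$ is not in $\iota^*$ and $\rho(u^2)\ne0$. So the non-idle letters of $u$ form a closed path, say at the vertex $p$. Since $N=\rho(u)N$ and $ZN=0$, the map $N$ vanishes on every summand other than $Y_p$. Choose a non-zero vector $\nu\in Y_pN\subseteq Z$. From $N\rho(u)=N$ we get $\nu u=\nu$.

Let $W$ be a simple quotient of the submodule of $Z$ generated by $\nu$, and let $\bar\nu$ be the image of $\nu$ in $W$. Then $\bar\nu\ne0$, because it generates $W$. Let $\cL$ be the set of words that are non-zero on $W$. It is closed under factors and contains $\iota^*$.

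\emph{The two words.} Let $z_0$ be a word of least non-zero rank $r$ on $W$. By Lemma~\ref{lem:simple}(1), there is a word $z_1$ such that $z=z_1z_0$ satisfies $\bar\nu z\ne0$. As $\bar\nu uz=\bar\nu z$, the word $uz$ has rank exactly $r$ on $W$, and $\bar\nu z\in Wuz$. Lemma~\ref{lem:simple}(2) now gives
\begin{equation}\label{eq:alive}
uzy\in\cL\quad\Longrightarrow\quad \nu zy\ne0\qquad\text{for every word }y.
\end{equation}
Put $\sigma_0=\iota^{|u|}u^2z$ and $\sigma_1=u^3z$. These have the same length, and $\Delta=\rho(\sigma_1)-\rho(\sigma_0)=N\rho(z)$.

\emph{The conditions of Lemma~\ref{lem:swap}.} Condition (1) holds because $u$ is idempotent on $Z$, and hence on $W$. The word $\sigma_0$ is non-zero on $W$, so two applications of Lemma~\ref{lem:simple}(1) give condition (2) with $g=\dim W$. Condition (3) holds because $X\Delta\subseteq Z$ and $Z\Delta=0$.

For condition (4), let $x\sigma_0y\in\cL$. Then $xu$ is non-zero on $Z$, so either $x\in\iota^*$ or the non-idle letters of $x$ form a path ending at $p$. The $D$-matrix of such a path is invertible. In both cases, the image of $x$ on $X/Z$ contains $Y_p$, and so $\nu\in X\rho(x)N$. Further, $uzy$ is a factor of $x\sigma_0y$, so $\nu zy\ne0$ by~\eqref{eq:alive}. Hence $\rho(x)\Delta\rho(y)\ne0$. This matrix depends only on the actions of $x$ on $X/Z$ and of $y$ on $Z$. It therefore takes finitely many values, and their norms have a positive lower bound.

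\emph{Conclusion.} By Lemma~\ref{lem:swap}, the mean of $\norm{\rho(w)}^2$ over the words of length $t$ in $\cL$ tends to infinity. Let $\lambda$ be the component of $\mu$ to which $W$ belongs. The weight $\norm{\lambda(w)}^2$ is zero outside $\cL$. On $\cL$ it lies between two positive constants, as $Z$ is finite. So $B_t/A_t\to\infty$, and $\mathrm{Test}(\rho,\lambda)$ rejects.
\end{proof}

We now restate this for matrices.

\begin{corollary}\label{cor:ext}
Finiteness is decidable in polynomial time for generators
\[
\rho(a)=\begin{pmatrix}\delta(a)&\gamma(a)\\0&\mu(a)\end{pmatrix}
\]
in each of the following cases:
\begin{enumerate}
\item $\delta$ is row-deterministic and $\mu(\Sigma^*)$ is finite;
\item $\mu$ is column-deterministic and $\delta(\Sigma^*)$ is finite.
\end{enumerate}
\end{corollary}
\begin{proof}
Transposing and exchanging the two blocks reduces the second case to the first. In the first case, take one vertex for each part of the partition. Whenever block row $p$ of $\delta(a)$ has its non-zero block in block column $q$, add an edge $e$ from $p$ to $q$. Let $D_e$ be that block, let $C_e$ be block row $p$ of $\gamma(a)$, and let $M_e=\mu(a)$.

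If a path $\pi$ spells the word $w$, then $R_\pi$ is a submatrix of $\rho(w)$. So there are finitely many $R_\pi$ if $\rho(\Sigma^*)$ is finite.

Conversely, fix a part $p$ and a word $w$. Let $\pi$ be the path from $p$ that spells the longest possible prefix $w'$ of $w$, and let $q$ be its end. If $w=w'$, then block row $p$ of $\rho(w)$ is determined by $R_\pi$ and $q$. Otherwise $w=w'aw''$, and that block row is
\[
\bigl(0,\ (D_\pi\gamma(a)_q+C_\pi\mu(a))\,\mu(w'')\bigr),
\]
where $\gamma(a)_q$ is block row $q$ of $\gamma(a)$. So $\rho(\Sigma^*)$ is finite if there are finitely many $R_\pi$. Now apply Theorem~\ref{thm:graph}.
\end{proof}

\section{Zero-Divisor-Free Monoids}\label{sec:zdf}

In this section $\rho$ has integer entries. For $\Gamma\subseteq\Sigma$, a \emph{$\Gamma$-module} is a module for the letters of $\Gamma$ and $\iota$.

\subsection{Critical subquotients}

\begin{definition}
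An infinite $\Gamma$-module $X$ is \textbf{critical} if one of the following holds.
\begin{enumerate}
\item $X$ is simple. We then call $X$ its own \textbf{top} and \textbf{bottom}.
\item There are submodules $A\subseteq B$ such that $A$ and $T=X/B$ are simple, while $B$ and $X/A$ are finite. We then call $T$ the \textbf{top} and $A$ the \textbf{bottom}.
\end{enumerate}
\end{definition}

Every infinite module has a critical subquotient. Indeed, in any composition series, a shortest interval on which the action is infinite is critical.

\begin{lemma}\label{lem:immortal}
Suppose that $\Q^n$ has a critical $\Gamma$-subquotient $X$ whose top and bottom are immortal. Then the mean of $\norm{\rho(w)}^2$ over all $w\in(\Gamma\cup\{\iota\})^t$ tends to infinity with $t$.
\end{lemma}
\begin{proof}
The integer vectors induce an invariant lattice in $X$. So in a suitable basis, the representation $\tau$ on $X$ has integer entries. These entries are fixed linear functions of the entries of $\rho(w)$, so it suffices to prove the claim for $\tau$.

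\emph{$X$ is simple.} For uniformly random letters, the products $\tau(a_1\cdots a_t)$ form a Markov chain on a countable set of non-zero integer matrices. Suppose first that it has no positive recurrent state. Then the probability of each state tends to zero. A ball contains finitely many integer matrices, so the claim follows.

Now suppose that some state $P$ is positive recurrent. All states reachable from $P$ lie in the same class. Multiplying $P$ by a product of least rank, we may assume that $P$ itself has least rank. Let $U$ be its row space.

For every word $s$, the matrix $P\tau(s)P$ is reachable from $P$. It is non-zero, so it has the same rank as $P$, and hence has row space $U$. A word leads from a state with row space $U$ back to the same state iff it fixes $U$ pointwise. Thus all the states $P\tau(s)P$ have the same mean return time, and therefore the same positive stationary probability. It follows that there are only finitely many of them.

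As $X$ is simple, there are finitely many words $s_i$ such that the rows of the $P\tau(s_i)$ span $X$. Likewise, there are finitely many words $s'_j$ such that the matrices $\tau(s'_j)P$ have no common kernel. Then $\tau(s)$ is determined by the matrices $P\tau(s_iss'_j)P$. So $X$ is finite, a contradiction.

\emph{$X$ is not simple.} Take $u$ and $N$ from Lemma~\ref{lem:drift}, and view $N$ as a non-zero linear map from $T$ to $A$. By Lemma~\ref{lem:simple}(1), there is a word $z$ of least rank on $A$ with $N\tau(z)\ne0$. By the same lemma, there is a word $z'$ of least rank on $T$ with
\[
\Delta:=\tau(z')N\tau(z)\ne0 .
\]
In each case we join a word of least rank to the connecting word that the lemma provides.

Let $x$ and $y$ be any words. As $T$ and $A$ are immortal, Lemma~\ref{lem:simple}(2) shows that $Txz'=Tz'$, and that $y$ is injective on $Az$. Hence $\tau(x)\Delta\tau(y)\ne0$. This matrix depends only on the actions of $x$ on $T$ and of $y$ on $A$, so it takes finitely many values. Moreover, $X\Delta\subseteq B$ and $B\Delta=0$. So Lemma~\ref{lem:swap} applies to the language of all words, with $g=0$, $\sigma_0=z'\iota^{|u|}u^2z$ and $\sigma_1=z'u^3z$.
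\end{proof}

Letters that vanish on the top or on the bottom can be deleted.

\begin{lemma}[Descent]\label{lem:descent}
Let $X$ be a critical $\Gamma$-module with top $T$ and bottom $A$. Let $\Gamma'$ be the set of letters of $\Gamma$ that are non-zero on both $T$ and $A$. Then $X$ has a critical $\Gamma'$-subquotient whose top is a $\Gamma'$-composition factor of $T$, and whose bottom is a $\Gamma'$-composition factor of $A$.
\end{lemma}
\begin{proof}
If $X$ is simple, the deleted letters act as zero. So $X$ is an infinite $\Gamma'$-module, and any critical subquotient will do.

Otherwise, take $u$ and $N$ from Lemma~\ref{lem:drift}. Since $\tau(u)N=N\tau(u)=N\ne0$, the word $u$ is non-zero on $T$ and on $A$. So its non-idle letters lie in $\Gamma'$, and $X$ is an infinite $\Gamma'$-module. Refine $0\subseteq A\subseteq B\subseteq X$ to a $\Gamma'$-composition series, and take a shortest interval with infinite action. It does not lie inside $B$, and it does not lie above $A$, because $B$ and $X/A$ are finite. So its top is a factor of $X/B$, and its bottom is a factor of $A$.
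\end{proof}

\subsection{The algorithm}

For $\Gamma\subseteq\Sigma$, let $\rho_\Gamma$ be the restriction of $\rho$ to $\Gamma\cup\{\iota\}$, and let $\cA_\Gamma$ be the algebra spanned by its image. Let $\mathbf{1}$ be the one-dimensional representation that sends every letter to $1$.

\begin{construction}\label{con:tree}
We build a forest whose nodes are triples $(\Gamma,\lambda_1,\lambda_2)$, where $\lambda_1$ and $\lambda_2$ are components of $\rho_\Gamma$. The roots are all such triples with $\Gamma=\Sigma$. At a node, put
\[
\Gamma'=\{a\in\Gamma:\lambda_1(a)\ne0\text{ and }\lambda_2(a)\ne0\}.
\]
If $\Gamma'=\Gamma$, the node is a leaf, and we run $\mathrm{Test}(\rho_\Gamma,\mathbf{1})$. Otherwise its children are all triples $(\Gamma',\lambda'_1,\lambda'_2)$ with
\[
\ker\lambda_i\cap\cA_{\Gamma'}\subseteq\ker\lambda'_i\qquad(i=1,2).
\]
The algorithm answers ``finite'' iff all tests accept.
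\end{construction}

\begin{lemma}[Efficiency]\label{lem:size}
Construction~\ref{con:tree} runs in polynomial time.
\end{lemma}
\begin{proof}
Write $|\lambda|$ for the dimension of the simple algebra onto which $\lambda$ maps. Give the node $(\Gamma,\lambda_1,\lambda_2)$ the weight $|\lambda_1|\,|\lambda_2|\ge1$. The roots have total weight at most $n^4$.

The algebra $\cA_{\Gamma'}/(\ker\lambda_i\cap\cA_{\Gamma'})$ has dimension at most $|\lambda_i|$. It maps onto the product of the images of the admissible $\lambda'_i$. So the weights of the children of a node sum to at most the weight of the node, and every level has at most $n^4$ nodes. The alphabet shrinks along every edge, so there are at most $|\Sigma|+1$ levels.

At each node, the components are computed by Fact~\ref{fact:fr} directly from the input matrices. Hence bit lengths do not grow with the depth.
\end{proof}

\begin{theorem}[Finiteness for zero-divisor-free families]\label{thm:zdf}
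Given a zero-divisor-free family of integer matrices, one can decide in polynomial time whether it generates a finite monoid.
\end{theorem}
\begin{proof}
If the monoid is finite, all tests in Construction~\ref{con:tree} accept. Suppose that it is infinite. Call a node $(\Gamma,\lambda_1,\lambda_2)$ \emph{marked} if $\Q^n$ has a critical $\Gamma$-subquotient whose top belongs to $\lambda_1$ and whose bottom belongs to $\lambda_2$. Some root is marked.

Every marked node that is not a leaf has a marked child. This follows from Lemma~\ref{lem:descent}, since any $\Gamma'$-composition factor of a simple module belonging to $\lambda_i$ is annihilated by $\ker\lambda_i\cap\cA_{\Gamma'}$. So there is a marked leaf.

At this leaf, no letter of $\Gamma$ is zero on the top or on the bottom. By Definition~\ref{def:zdf}, both are immortal. By Lemmas~\ref{lem:immortal} and~\ref{lem:test}, the test at this leaf rejects.
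\end{proof}

We can now prove our main theorem.

\begin{theorem}[Finiteness for block triangular monoids]\label{thm:main}
Let the rational matrices $\rho(a)$ be block upper triangular, with diagonal families $\beta_1,\ldots,\beta_k$. Suppose that for some $j$ the following hold:
\begin{enumerate}
\item $\beta_1,\ldots,\beta_{j-1}$ are row-deterministic;
\item $\beta_j$ is a zero-divisor-free integer family, possibly of dimension zero;
\item $\beta_{j+1},\ldots,\beta_k$ are column-deterministic.
\end{enumerate}
Given $j$, the blocks and the partitions of Definition~\ref{def:det}, one can decide in polynomial time whether $\rho(\Sigma^*)$ is finite.
\end{theorem}
\begin{proof}
The submatrices on any interval of blocks form a homomorphic image of $\rho(\Sigma^*)$. So we may stop as soon as one such image is found to be infinite.

First test block $j$ by Theorem~\ref{thm:zdf}. Then add the blocks $j+1,\ldots,k$ one at a time, using Corollary~\ref{cor:ext}(2). Finally add the blocks $j-1,\ldots,1$ one at a time, using Corollary~\ref{cor:ext}(1). At each step, the preceding step has verified the finiteness hypothesis. Each step is run on submatrices of the input, so the total time is polynomial.
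\end{proof}

\section{Affine Automata}\label{sec:affine}

\begin{theorem}[Boundedness of affine automata]\label{thm:affine}
Given an affine automaton with finite linear part, one can decide in polynomial time whether it has finitely many reachable configurations, and whether it has finitely many outputs.
\end{theorem}
\begin{proof}
Delete the vertices that cannot be reached from $p_0$. What remains is a labeled graph with $m_p=1$, $D_e=1$ and $C_e=c_e$.

\emph{Configurations.} A path $\pi$ from $p_0$ leads to the vector $v_0M_\pi+C_\pi$. So there are finitely many reachable configurations iff the paths from $p_0$ give finitely many $C_\pi$. For each vertex, fix a path $\pi_0$ from $p_0$ to it. Any path $\pi$ starting at that vertex satisfies $C_{\pi_0\pi}=C_{\pi_0}M_\pi+C_\pi$. So the condition is equivalent to finiteness of the set of all $R_\pi$, which Theorem~\ref{thm:graph} decides.

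\emph{Outputs.} Let $v\mapsto v\eta_q$ be the linear part of the output function at $q$. Put
\[
K_p=\{v: vM_\pi\eta_q=0\text{ for every vertex $q$ and every path $\pi$ from $p$ to $q$}\},
\]
where empty paths are allowed. These spaces are computed in polynomial time by extending paths backwards, one edge at a time, until the spans of the vectors $M_\pi\eta_q$ stop growing. For an edge $e$ from $p$ to $q$ we have $K_pM_e\subseteq K_q$. So the labels and the outputs pass to the quotients $\Q^d/K_p$, and the linear part remains finite.

If the quotient automaton has finitely many reachable configurations, then there are finitely many outputs. Conversely, choose finitely many paths from $p$ whose functionals $M_\pi\eta_q$ separate the points of $\Q^d/K_p$. A reachable configuration at $p$ is determined modulo $K_p$ by the outputs obtained along these paths. So if there are finitely many outputs, then the quotient has finitely many reachable configurations. The first part of the proof applies to the quotient, since labeled graphs allow the dimension to depend on the vertex.
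\end{proof}

The linear part is finite whenever all the $M_e$ are $0/1$ matrices with at most one $1$ in each row, or all have at most one $1$ in each column. This gives boundedness of integer vector addition systems with transfers and resets, or with copies and resets. It also applies to the transducers of Alur and \v{C}ern\'y~\cite{AC10}.

\begin{corollary}
Given two deterministic copyless streaming string transducers, one can decide in polynomial time whether the lengths of their outputs differ by a bounded amount on their common domain.
\end{corollary}
\begin{proof}
Run the two transducers in parallel, and keep only the lengths of the strings in their registers. Each register is used at most once in an update. So the lengths change by affine maps whose matrices are $0/1$ matrices with at most one $1$ in each row. At a pair of states where both outputs are defined, output the difference of their lengths. At all other pairs, output $0$. The outputs are integers, so they are bounded iff there are finitely many of them. Now apply Theorem~\ref{thm:affine}.
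\end{proof}

\section{Discussion}\label{sec:discussion}

The complexity of finiteness for arbitrary rational matrices remains open. A rejection by the test of Lemma~\ref{lem:test} always proves that the monoid is infinite. What is missing in general is a language on which a swap survives both its prefix and its suffix. Restricting the language to protect the suffix can make the upper factor reducible, and a second restriction can then do the same to the lower factor. In Section~\ref{sec:det}, invertibility along paths prevents this. In Section~\ref{sec:zdf} it can happen repeatedly, but each restriction only deletes letters. In general each restriction may multiply the dimension of the weight $\lambda$, and we do not know that a constant number of them is enough.

The simplest case that our results leave open has two blocks, a column-deterministic one above a row-deterministic one. In terms of registers, a layer that is updated by copying feeds a layer that is updated by merging.

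Finally, Theorem~\ref{thm:main} concerns the whole monoid. A weighted automaton with several deterministic layers can have finitely many outputs even though its monoid is infinite. Theorem~\ref{thm:affine} decides finiteness of the outputs for one deterministic layer above a finite monoid. It would be interesting to do the same for any number of layers.

\end{document}
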